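\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\V}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W_2}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}
\allowdisplaybreaks

\begin{document}
\title[The exact exponent of propagation of chaos]{Mean-Field Stochastic PDEs: The Exact Exponent of Dimension-Free Propagation of Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

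\begin{abstract}
We determine the best exponent in propagation of chaos for locally monotone mean-field stochastic PDEs on a Gelfand triple $\V\subset\HH\subset\V^*$. Let $\alpha$ be the coercivity exponent, let $\V^*$ have Rademacher type $r$, and put $\sigma=1-1/r$. The mean-square pathwise error is $O(N^{-\theta})$ with $\theta=\sigma/(1+(\sigma-1/\alpha)_+)$. For strongly monotone drifts one may always take $\sigma\ge1/\alpha$, and then $\theta=\sigma/(1+\sigma-2/\alpha)$. We prove matching lower bounds on every infinite-dimensional separable reflexive space $\V$, assumed $\alpha$-uniformly convex in the second case.

On $\alpha$-uniformly convex spaces, Hong, Liu and Yang obtained the exponents $1/\alpha$ and, up to a loss, $1/(\alpha-1)$. These turn out to be the true exponents precisely when $\V^*$ has no type larger than $\alpha/(\alpha-1)$. For Hilbert $\V$ and $\alpha\geq2$, the true exponents are $\alpha/(3\alpha-2)$ and $\alpha/(3\alpha-4)$.

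\medskip\noindent
\textbf{Keywords}: Mean-field system; Stochastic PDEs; Propagation of chaos; Rademacher type; Optimal rates.\\
\textbf{Mathematics Subject Classification (2020)}: 60H15, 60K35, 46B09
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
When $N$ exchangeable particles interact through their empirical measure, one expects any fixed number of them to become independent as $N\to\infty$. This is propagation of chaos (PoC). For diffusions with a Lipschitz pair interaction, synchronous coupling shows that the mean-square distance between a particle and its limit is of order $N^{-1}$; see \cite{Sz} and the survey \cite{CD}. For interacting stochastic PDEs, convergence without a rate was proved in \cite{CKS,Cr}, among other works.

We study the rate in the variational framework. Let $\V$ be a separable reflexive Banach space, compactly and densely embedded in a Hilbert space $\HH$, which we call the pivot space. The interacting particle system is
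\begin{equation}\label{IPS}
dX^{i,N}_t=\A(t,X^{i,N}_t,\mu^N_t)\,dt+\B(t,X^{i,N}_t,\mu^N_t)\,dW^i_t,
\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t}.
\end{equation}
It is compared with the independent particles
\begin{equation}\label{nIPS}
dX^i_t=\A(t,X^i_t,\mu_t)\,dt+\B(t,X^i_t,\mu_t)\,dW^i_t,
\qquad \mu_t=\mathscr L_{X^i_t}.
\end{equation}
Here the $W^i$ are independent cylindrical Wiener processes, and $X^{i,N}_0=X^i_0=\xi^i$ are i.i.d. The drift takes values in $\V^*$ and is coercive with exponent $\alpha>1$. We write $\alpha'=\alpha/(\alpha-1)$.

The closest earlier work, whose setting we adopt, is that of Hong, Liu and Yang \cite{HLY}. They assume that $\V$ is $\alpha$-uniformly convex, with $\alpha\ge2$. Their Theorem 2.14 bounds $\E\sup_t\|X^{i,N}_t-X^i_t\|_\HH^2$ by $CN^{-1/\alpha}$ under a local monotonicity condition. When that condition contains the dissipation $\delta_0\|u-v\|_\V^\alpha$, their Theorem 2.16 gives
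\begin{equation}\label{old}
CN^{-\frac1{\alpha-1}\cdot\frac{q-\beta}{q-2}\cdot\frac{p'-2}{p'}},
\qquad \beta<q<p,\quad 2<p'<2p/\beta,
\end{equation}
where $\beta$ is a growth exponent and $p$ is the number of moments. We call these two cases \emph{monotone} and \emph{dissipative}. The authors of \cite{HLY} attribute the rate to the modulus of convexity of $\V$, and they ask whether the last two factors in \eqref{old} can be removed. They give a lower bound for sums of independent vectors, but none for a particle system. The purpose of this paper is to find the exact exponent in both cases.

\subsection{Convergence rates}
For $0\le\sigma\le\frac12$ define
\begin{equation}\label{theta}
\theta_0(\alpha,\sigma)=\frac{\sigma}{1+(\sigma-\frac1\alpha)_+},
\qquad
\theta_1(\alpha,\sigma)=\frac{\sigma}{1+\sigma-\frac2\alpha},
\end{equation}
the second only for $\sigma\ge1/\alpha$. The following is an informal version of Theorem \ref{upper}.

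\begin{theorem}\label{intro1}
Let $\V^*$ have type $r$, and put $\sigma=1-1/r$. The mean-square pathwise error of a monotone system is $O(N^{-\theta_0(\alpha,\sigma)})$. For a dissipative system one can always take $\sigma\ge1/\alpha$, and the error is $O(N^{-\theta_1(\alpha,\sigma)})$.
\end{theorem}

At $\sigma=1/\alpha$ the exponents equal $1/\alpha$ and $1/(\alpha-1)$, so the loss in \eqref{old} is absent. For $\sigma>1/\alpha$ both exponents are strictly larger. If $\V$ is a Hilbert space they exceed $1/3$ for every $\alpha\ge2$, whereas $1/\alpha$ and $1/(\alpha-1)$ tend to zero as $\alpha\to\infty$.

This gain does not follow from the law of large numbers in $\V^*$. The interaction kernel is only known to have a moment of order $\alpha'$, which limits its empirical mean to accuracy $N^{-1/\alpha}$ even if it is real-valued. We therefore resample the particles of large $\V$-norm. The resulting measure is close to the empirical measure in the Wasserstein distance of $\HH$, so monotonicity controls the cost of the change. Its kernel averages converge faster, and balancing the two errors gives \eqref{theta}.

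\subsection{Optimality}
Put $\sigma(\V)=\sup\{1-1/r:\V^*\text{ has type }r\}$. The \emph{critical exponent} of a class of systems on $\V$ is the supremum of those $\theta\geq0$ for which the mean-square pathwise error is $O(N^{-\theta})$ for every pivot space and every system in the class. Theorems \ref{upper} and \ref{lower} together give our main result.

\begin{theorem}\label{intro2}
Let $\V$ be an infinite-dimensional separable reflexive Banach space, and let $\alpha>1$. The critical exponent of monotone systems on $\V$ is $\theta_0(\alpha,\sigma(\V))$. If $\V$ is $\alpha$-uniformly convex, the critical exponent of dissipative systems on $\V$ is $\theta_1(\alpha,\sigma(\V))$.
\end{theorem}

Thus the geometric quantity that determines the rate is the type of the dual. It acts jointly with $\alpha$, and the behaviour changes at $\sigma(\V)=1/\alpha$.

Several tools are borrowed. The coupling is that of \cite{Sz}. Stopping it when an empirical moment becomes large is the method of \cite{GHV,Va}, also used in \cite{HLY}. Symmetrization by an independent sample is classical \cite{LT}, and discarding outliers to improve an empirical mean is the principle of the trimmed mean \cite{LM}. The proof of Proposition \ref{autotype} is a leave-one-out argument of the kind used in \cite{BE}. The lower bound transfers energy through successively higher modes, as in dyadic models of fluids (cf.\ \cite{Ta}).

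\subsection*{Structure of the paper}
Section \ref{main} gives the assumptions and precise statements. Section \ref{examples} contains applications and an explicit lower bound with a pair interaction. The upper bounds are proved in Section \ref{proofupper} and the general lower bounds in Section \ref{prooflower}. The Appendix proves Proposition \ref{autotype}.

\section{Main results}\label{main}
\subsection{Preliminaries}
We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_*$ for the norms of $\HH$, $\V$, $\V^*$, and $\langle\cdot,\cdot\rangle$ for the duality. The Wiener processes live on a separable Hilbert space $U$, and $\|\cdot\|_\HS$ is the norm of $L_2(U;\HH)$. The quadratic Wasserstein distance for $|\cdot|$ is denoted by $\W$. The horizon $T>0$ is fixed. Constants $c,C>0$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $N$.

The space $\V^*$ has \emph{type} $r\in[1,2]$ if
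\begin{equation}\label{type}
\Big(\E\Big\|\sum_j\epsilon_jf_j\Big\|_*^s\Big)^{1/s}
\le C_s\Big(\sum_j\|f_j\|_*^r\Big)^{1/r}
\end{equation}
for all finite families in $\V^*$, where the $\epsilon_j$ are independent random signs. By Kahane's inequality this property does not depend on $s\in[1,\infty)$; see \cite{LT}. The space $\V$ is \emph{$\alpha$-uniformly convex} if its modulus of convexity is at least $c\varepsilon^\alpha$. In that case $\V^*$ is $\alpha'$-uniformly smooth and has type $\alpha'$ \cite{Pi}.

Fix $\alpha>1$, $\beta>0$, $\delta>0$ and $p>2\beta+4$. Let $\mathfrak M$ be the set of probability measures on $\V$ that integrate $\|\cdot\|^\alpha+|\cdot|^\beta+|\cdot|^2$. For a finite measure $\mu$ put
\[
\Gamma(u,\mu)=\big(1+\|u\|^\alpha+\mu(\|\cdot\|^\alpha)\big)\big(1+|u|^\beta+\mu(|\cdot|^\beta)\big).
\]
The coefficients $\A$ and $\B$ are measurable maps from $[0,T]\times\V\times\mathfrak M$ to $\V^*$ and $L_2(U;\HH)$. We assume the following for a.e.\ $t$, all $u,v,y\in\V$ and all $\mu,\nu\in\mathfrak M$.
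\begin{enumerate}
\item[$(\mathbf H_1)$] (Hemicontinuity) The map $s\mapsto\langle\A(t,u+sv,\mu),y\rangle$ is continuous.
\item[$(\mathbf H_2)$] (Coercivity)
\[
2\langle\A(t,u,\mu),u\rangle+(p-1)\|\B(t,u,\mu)\|_\HS^2+\delta\|u\|^\alpha
\lesssim1+|u|^2+\mu(|\cdot|^2).
\]
\item[$(\mathbf H_3)$] (Growth)
\[
\|\A(t,u,\mu)\|_*^{\alpha'}\lesssim\Gamma(u,\mu),\qquad
\|\B(t,u,\mu)\|_\HS^2\lesssim1+|u|^\beta+\mu(|\cdot|^\beta).
\]
\item[$(\mathbf H_4)$] (Dominating kernels) There are measurable kernels $\tilde\A,\tilde\B$ with
\begin{align*}
\|\tilde\A(t,u,y)\|_*^{\alpha'}&\lesssim(1+\|u\|^\alpha+\|y\|^\alpha)(1+|u|^\beta+|y|^\beta),\\
\|\tilde\B(t,u,y)\|_\HS^2&\lesssim1+|u|^\beta+|y|^\beta,
\end{align*}
such that, whenever the integrals exist,
\begin{align*}
\|\A(t,u,\mu)-\A(t,u,\nu)\|_*&\lesssim\Big\|\int\tilde\A(t,u,y)\,(\mu-\nu)(dy)\Big\|_*,\\
\|\B(t,u,\mu)-\B(t,u,\nu)\|_\HS&\lesssim\Big\|\int\tilde\B(t,u,y)\,(\mu-\nu)(dy)\Big\|_\HS.
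\end{align*}
\item[$(\mathbf H_5)$] (Decoupled local monotonicity) For some $\delta_0,\delta_1\ge0$,
\begin{align*}
&2\langle\A(t,u,\mu)-\A(t,v,\nu),u-v\rangle+\delta_0\|u-v\|^\alpha\\
&\qquad+(1+\delta_1)\|\B(t,u,\mu)-\B(t,v,\nu)\|_\HS^2\\
&\quad\lesssim\big(\Gamma(0,\mu)+\Gamma(0,\nu)\big)|u-v|^2
+\big(\Gamma(u,\mu)+\Gamma(v,\nu)\big)\W(\mu,\nu)^2.
\end{align*}
\end{enumerate}

Solutions are probabilistically strong, with paths in $C([0,T];\HH)\cap L^\alpha(0,T;\V)$. For \eqref{nIPS} we also require $\sup_t\E|X^i_t|^p+\E\int_0^T\|X^i_t\|^\alpha dt<\infty$.

\begin{definition}
A \emph{system} consists of coefficients satisfying $(\mathbf H_1)$--$(\mathbf H_5)$ and an initial law with $\E|\xi^1|^p<\infty$, for which \eqref{IPS} and \eqref{nIPS} have solutions. It is \emph{monotone} if $\delta_1>0$, and \emph{dissipative} if $\delta_1>0$ and $\delta_0>0$.
\end{definition}

Condition $(\mathbf H_5)$ gives pathwise uniqueness (cf.\ \cite[Section 4.5]{HLY}). Hence the $X^i$ are i.i.d.\ and the pairs $(X^i,X^{i,N})$ are exchangeable.

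\begin{remark}
Conditions $(\mathbf H_2)$, $(\mathbf H_3)$, $(\mathbf H_4)$ are $(\mathbf A_3)$, $(\mathbf A_4)$, $(\mathbf A_6)$ of \cite{HLY}, and $(\mathbf H_5)$ with $\delta_0=\delta_1=0$ is the uniqueness condition $(\mathbf A_5^*)$ there. Existence is given by \cite[Theorems 2.12 and 2.13]{HLY} under the continuity assumptions of that paper, if also $p\ge2\beta$ and $p>2\beta(\alpha-1)$. The hypotheses of \cite[Theorem 2.14]{HLY}, based on its condition $(\mathbf A_5')$, give a monotone system. Those of \cite[Theorem 2.16]{HLY}, based on $(\mathbf A_5'')$, give a dissipative system.
\end{remark}

\subsection{Quantitative propagation of chaos}
Dissipativity itself restricts the geometry of the space.

\begin{proposition}\label{autotype}
If $\V\ne\{0\}$ carries a dissipative system, then $\alpha\ge2$ and $\V^*$ has type $\alpha'$.
\end{proposition}

\begin{theorem}\label{upper}
Let $\V^*$ have type $r\in[1,2]$, and put $\sigma=1-1/r$.
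\begin{enumerate}
\item[(i)] Every monotone system satisfies
\[
\max_{i\le N}\E\sup_{t\le T}|X^{i,N}_t-X^i_t|^2\lesssim N^{-\theta_0(\alpha,\sigma)}.
\]
For a system with $\delta_1=0$, the same bound holds for $\sup_{t\le T}\E|X^{i,N}_t-X^i_t|^2$.
\item[(ii)] Let $\sigma\ge1/\alpha$, which by Proposition \ref{autotype} is no restriction for dissipative systems. Every dissipative system satisfies
\[
\max_{i\le N}\E\Big[\sup_{t\le T}|X^{i,N}_t-X^i_t|^2
+\int_0^T\|X^{i,N}_t-X^i_t\|^\alpha dt\Big]\lesssim N^{-\theta_1(\alpha,\sigma)}.
\]
\end{enumerate}
\end{theorem}

\subsection{Optimality of the exponents}
\begin{theorem}\label{lower}
Let $\V$ be an infinite-dimensional separable reflexive Banach space, let $\alpha>1$, and put $\sigma=\sigma(\V)$. Consider either of two cases:
\begin{enumerate}
\item[(M)] $\theta=\theta_0(\alpha,\sigma)$;
\item[(D)] $\V$ is $\alpha$-uniformly convex and $\theta=\theta_1(\alpha,\sigma)$.
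\end{enumerate}
Let $\varepsilon_N=N^{-\varepsilon}$ with $\varepsilon>0$. If $\sigma\le1/\alpha$, one may instead take any positive sequence $\varepsilon_N\to0$. Then there are a pivot space $\HH$ and a system, monotone in case \textup{(M)} and dissipative in case \textup{(D)}, such that
\[
\limsup_{N\to\infty}\frac{N^\theta}{\varepsilon_N}\sup_{t\le T}\E|X^{1,N}_t-X^1_t|^2=\infty.
\]
The system has $\B=0$ and initial data bounded in $\HH$, and it satisfies the assumptions for every $\beta$ and $p$.
\end{theorem}

\begin{remark}
The systems constructed also satisfy $(\mathbf A_5')$ of \cite{HLY} in case (M), and $(\mathbf A_5'')$ in case (D). The exponents are therefore optimal under the narrower hypotheses of that paper too.
\end{remark}

\begin{remark}
Theorem \ref{lower} concerns the worst case over pivot spaces and coefficients; a particular model may converge faster. Its coefficients depend nonlinearly on the measure, as $(\mathbf H_4)$ permits. For pair interactions we prove optimality only on $\ell^\alpha$, in Theorem \ref{pair}. We do not claim that the condition $p>2\beta+4$ is optimal.
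\end{remark}

\section{Examples/Applications}\label{examples}
\subsection{Classical spaces}
Let $\V$ be $\ell^q$, $L^q(\mathcal O)$ or $W^{k,q}_0(\mathcal O)$, where $2\le q<\infty$ and $\mathcal O$ is a smooth bounded domain. Then $\sigma(\V)=1/q$, and the supremum is attained. For $q\ge\alpha$ the critical exponent of monotone systems is $1/q$, and for $q>\alpha$ there are no dissipative systems. For $q\le\alpha$ the two critical exponents are
\[
\theta_0=\frac{\alpha}{\alpha q+\alpha-q},\qquad
\theta_1=\frac{\alpha}{\alpha q+\alpha-2q}.
\]
For instance, $q=2$ and $\alpha=4$ give $2/5$ and $1/2$, in place of $1/4$ and $1/3$. At the other extreme, the reflexive space $(\bigoplus_n\ell^\infty_n)_{\ell^2}$ has $\sigma(\V)=0$. No rate of any kind is valid for all monotone systems on it.

\subsection{Allen--Cahn and Burgers equations}
Take $\V=W_0^{1,2}(0,1)$, $\HH=L^2(0,1)$, additive trace-class noise, and one of the drifts
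\[
\Delta u+u-u\int y^2\mu(dy),\qquad
\Delta u-\partial_xu\int\varphi(y)\mu(dy)\quad(\varphi\in C^1_b(\mathbb R)).
\]
By \cite[Sections 3.2 and 3.3]{HLY} these define dissipative systems with $\alpha=2$, and with $\beta=6$ and $\beta=2$ respectively. Theorem \ref{upper}(ii) gives the classical rate $N^{-1}$ when $p>16$, respectively $p>8$.

\subsection{A slowly converging pair interaction}
The next example is independent of Section \ref{prooflower}. Its error comes from rare states that the sample fails to contain.

\begin{theorem}\label{pair}
Let $\alpha\ge2$, $\V=\ell^\alpha$ and $\varepsilon>0$. There are a pivot space and a monotone system with $\A(u,\mu)=\int\tilde\A(u,y)\mu(dy)$, $\B=0$ and bounded initial data, such that
\[
\E|X^{1,N}_T-X^1_T|^2\ge cN^{-\frac1\alpha-\varepsilon}\qquad\text{for all }N.
\]
For $\alpha>2$ there is a dissipative system of the same form with lower bound $cN^{-\frac1{\alpha-1}-\varepsilon}$.
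\end{theorem}

\begin{proof}
Fix an integer $m$ with $9/(m+1)\le\varepsilon$. For $n\ge1$ put $K_n=2^{mn}$, $p_n=2^{-n}/K_n$ and $\rho_n=4^{-n}/2$. Divide $(2^{-n},2^{1-n})^m$ into $K_n$ equal cubes with centres $c_{n,k}$. The open balls $B(c_{n,k},\rho_n)$ are pairwise disjoint. Let $l_n=p_n^{1/\alpha}$ in the monotone case and $l_n=0$ in the dissipative case, and set
\[
s_n=l_n+(\rho_n^2p_n/2)^{1/(\alpha-1)},\qquad \omega_n=\rho_n^2p_n/s_n.
\]
Write $u\in\ell^\alpha$ as $(x,z)$, with $x\in\mathbb R^m$ and $z=(z_{n,k})_{n\ge1,\,k\le K_n}$. Define $\HH$ by
\[
|u|^2=|x|^2+\sum_{n,k}\omega_nz_{n,k}^2.
\]
Since $K_n\le1/p_n$, the number $\omega_nK_n^{1-2/\alpha}$ is at most $\rho_n^2$ in the first case and at most $C\rho_n^{2(\alpha-2)/(\alpha-1)}$ in the second. It is summable, so H\"older's inequality shows that $\V\subset\HH$ is compact.

For $y=(x',z')$ let $h_{n,k}(y)=(\rho_n-|x'-c_{n,k}|)_+$, and put $\psi_l(s)=\operatorname{sign}(s)(|s|-l)_+^{\alpha-1}$. Identify $\V^*$ with $\ell^{\alpha'}$ by the usual pairing, and define
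\[
\tilde\A(u,y)_j=-\psi_1(x_j),\qquad
\tilde\A(u,y)_{n,k}=-\psi_{l_n}(z_{n,k})+h_{n,k}(y)^2(1-z_{n,k})-\rho_n^2p_n.
\]
The $h_{n,k}$ are $1$-Lipschitz and bounded by $1$, and at most one is nonzero at any point. Also $\sum K_np_n=1$, $\sum K_nl_n^\alpha\le1$ and $s\psi_l(s)\ge2^{1-\alpha}|s|^\alpha-2l^\alpha$. Hence
\[
\|\tilde\A(u,y)\|_*\lesssim1+\|u\|^{\alpha-1},\qquad
\langle\tilde\A(u,y),u\rangle\le C-c\|u\|^\alpha,
\]
and $(\mathbf H_1)$--$(\mathbf H_4)$ hold. The identity
\[
-(h^2a-\bar h^2\bar a)(a-\bar a)=(h-\bar h)^2a\bar a-(ha-\bar h\bar a)^2
\]
shows that the terms containing $h_{n,k}$ contribute at most $2(1+\|u\|)(1+\|v\|)|y-\bar y|^2$ to $\langle\tilde\A(u,y)-\tilde\A(v,\bar y),u-v\rangle$. The other terms contribute at most $0$. If all $l_n=0$, they contribute at most $C|u-v|^2-c\|u-v\|^\alpha$. Integrating against a coupling of $\mu$ and $\nu$ gives $(\mathbf H_5)$.

Let $\xi^1=(c_{n,k},0)$ with probability $p_n$. The $x$-coordinates do not move, so the measure argument may be frozen at time zero. Both equations then have solutions by the classical theory of monotone equations \cite[Theorem 4.2.4]{LR}. Since $\mu_0(h_{n,k}^2)=\rho_n^2p_n$, we have $X^1_t=\xi^1$.

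Let $n$ be the least index with $Np_n\le1/2$, so that $p_n\asymp1/N$. With probability at least $1/2$, a given point $(c_{n,k},0)$ is absent from the sample. On that event the coordinate $z_{n,k}$ of $X^{1,N}$ solves
\[
\omega_n\dot z=-\psi_{l_n}(z)-\rho_n^2p_n,\qquad z(0)=0.
\]
Here $\dot z\le-s_n/2$ whenever $z\in[-s_n,0]$, so $|z(T)|\ge\min\{1,T/2\}s_n$. Summing over $k$ gives
\[
\E|X^{1,N}_T-X^1_T|^2\ge cK_n\omega_ns_n^2\ge c2^{-5n}s_n.
\]
Finally $2^{-n}\asymp N^{-1/(m+1)}$, while $s_n\ge p_n^{1/\alpha}$ in the monotone case and $s_n\ge c2^{-4n}p_n^{1/(\alpha-1)}$ in the dissipative case.
\end{proof}

\section{Proof of quantitative propagation of chaos}\label{proofupper}
We first localize both systems at a cost $O(N^{-1})$. We then construct the resampled measure and use it in the coupling. Throughout this section,
\[
e^i=X^i-X^{i,N},\qquad \bar\mu_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},\qquad w(u)=(1+|u|^2)^{1/2}.
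\]

\subsection{Uniform in $N$ bounds}
Let $Z$ be $X^i$ or $X^{i,N}$. Let $\nu_t$ be $\mu_t$ or $\mu^N_t$ accordingly, and put $\B^Z_t=\B(t,Z_t,\nu_t)$. By $(\mathbf H_3)$ and localization, It\^o's formula \cite[Theorem 4.2.5]{LR} applies. For $2\le k\le2\beta+4$ it bounds the drift of $w(Z)^k$ by
\[
\tfrac k2w(Z_t)^{k-2}\big(2\langle\A(t,Z_t,\nu_t),Z_t\rangle+(k-1)\|\B^Z_t\|_\HS^2\big).
\]
Since $k<p$, condition $(\mathbf H_2)$ and Young's inequality give
\begin{equation}\label{ito}
dw(Z_t)^k+c\,w(Z_t)^{k-2}\big(\|Z_t\|^\alpha+\|\B^Z_t\|_\HS^2\big)dt
\le C\big(w(Z_t)^k+\nu_t(w^k)\big)dt+dM^{Z,k}_t.
\end{equation}
Here $M^{Z,k}$ is a stochastic integral against $W^i$, with $d[M^{Z,k}]_t\le k^2w(Z_t)^{2k-2}\|\B^Z_t\|_\HS^2dt$. Take $k=2\beta+4$ and average over $i$. Localization, Gronwall's lemma and exchangeability yield
\begin{equation}\label{moments}
\sup_{t\le T}\E w(Z_t)^{2\beta+4}
+\E\int_0^Tw(Z_t)^{2\beta+2}\big(\|Z_t\|^\alpha+\|\B^Z_t\|_\HS^2\big)dt\le C.
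\end{equation}
In particular $\E[M^{Z,k}]_T\le C$ for $2\le k\le\beta+2$, and $\E\sup_tw(Z_t)^2\le C$.

Define the continuous adapted process
\[
\Theta_t=\avg\ \sum_{Z\in\{X^i,X^{i,N}\}}\Big[w(Z_t)^{\beta+2}
+\int_0^tw(Z_s)^\beta\big(\|Z_s\|^\alpha+\|\B^Z_s\|_\HS^2\big)ds\Big].
\]

\begin{lemma}\label{stop}
There is a stopping time $\tau\le T$ such that $\Theta_t\le C$ for $t<\tau$, and
\begin{equation}\label{bad}
\avg\E\Big[\one_{\{\tau<T\}}\Big(\sup_{\tau\le t\le T}|e^i_t|^2+\int_0^T\|e^i_t\|^\alpha dt\Big)\Big]\lesssim\frac1N.
\end{equation}
\end{lemma}

\begin{proof}
Put $M=N^{-1}\sum_i(M^{X^i,\beta+2}+M^{X^{i,N},\beta+2})$. The summands are orthogonal martingales, so $\E\sup_t|M_t|^2\lesssim1/N$. Also $\operatorname{Var}\Theta_0\lesssim1/N$. Average \eqref{ito} with $k=\beta+2$ and apply Gronwall's lemma pathwise. This gives
\[
\Theta^*:=\sup_{t\le T}\Theta_t\le C\big(\Theta_0+\sup_t|M_t|\big)\le K_0+\Xi,
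\]
where $K_0$ is a constant, $\Xi\ge0$ and $\E\Xi^2\lesssim1/N$. Let $\tau=\inf\{t:\Theta_t\ge K_0+1\}\wedge T$. On $\{\tau<T\}$ we have $\Xi\ge1$, and therefore
\begin{equation}\label{tail}
\E[\one_{\{\tau<T\}}\Theta^*]\le(K_0+1)\E\Xi^2\lesssim1/N.
\end{equation}
This bounds the time integral in \eqref{bad}.

For the supremum, integrate \eqref{ito} with $k=2$ from $\tau$. After averaging over $i$, the initial value and the drift are at most $C\Theta^*$. The martingale increments vanish on $\{\tau=T\}$. The Burkholder--Davis--Gundy (BDG) and Young inequalities give
\begin{align*}
\E\sup_{\tau\le t\le T}|M^{Z,2}_t-M^{Z,2}_\tau|
\le\E\Big[\one_{\{\tau<T\}}\Big(\frac12\sup_{\tau\le t\le T}w(Z_t)^2
+C\int_0^T\|\B^Z_t\|_\HS^2dt\Big)\Big].
\end{align*}
The first term is absorbed, and the average of the last integral is at most $\Theta^*$. Now \eqref{tail} completes the proof.
\end{proof}

\subsection{Resampling the empirical measure}
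The next lemma is the main step. Its Wasserstein bound holds almost surely, which matters because it will be multiplied by a random weight depending on both systems.

\begin{lemma}\label{resample}
Let $L\ge1$. For each $i\le N$ and a.e.\ $t$ there is a random measure $\hat\mu^i_t\in\mathfrak M$, depending measurably on $(t,X^1_t,\dots,X^N_t)$, such that almost surely
\begin{equation}\label{close}
\hat\mu^i_t\le\bar\mu_t+\mu_t,\qquad \W(\hat\mu^i_t,\bar\mu_t)^2\le1/L.
\end{equation}
Moreover, the quantities
\[
F^i_t=\Big\|\int\tilde\A(t,X^i_t,y)(\hat\mu^i_t-\mu_t)(dy)\Big\|_*,\qquad
\tilde F^i_t=\Big\|\int\tilde\B(t,X^i_t,y)(\hat\mu^i_t-\mu_t)(dy)\Big\|_\HS
\]
satisfy, with constants independent of $L$,
\begin{equation}\label{fluct}
\Big(\E\int_0^T(F^i_t)^{\alpha'}dt\Big)^{1/\alpha'}\lesssim N^{-\sigma}L^{(\sigma-1/\alpha)_+},
\qquad \E\int_0^T(\tilde F^i_t)^2dt\lesssim N^{-1}.
\end{equation}
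\end{lemma}

\begin{proof}
\textbf{Step 1.} Put $a(t)=\mu_t((1+\|\cdot\|^\alpha)w^{\beta+2})\ge1$. By \eqref{moments}, $\int_0^Ta(t)dt\le C$. Fix $i$ and a time with $a(t)<\infty$, and omit $t$ from the notation. The function $\Lambda(y)=(a+\|y\|^\alpha)w(y)^\beta$ satisfies
\begin{equation}\label{Lambda}
\mu(\Lambda w^2)\lesssim a,\qquad
\|\tilde\A(u,y)\|_*^{\alpha'}\lesssim\Lambda(u)\Lambda(y)/a.
\end{equation}
Let $Y^1,\dots,Y^N$ be a further independent sample from $\mu$, and let $\E'$ integrate over this sample only. Set
\[
\ell_j=\Lambda(X^j)+\Lambda(Y^j),\qquad
R=\frac1N\sum_{j\ne i}\ell_j\big(1+|X^j-Y^j|^2\big).
\]
Then $\E R\lesssim a$. Let $\chi_j=\one_{\{\ell_j\le LR\}}$ for $j\ne i$, let $\chi_i=1$, and define
\[
\hat\mu^i=\E'\,\frac1N\sum_{j=1}^N\big(\chi_j\delta_{X^j}+(1-\chi_j)\delta_{Y^j}\big).
\]
This is a probability measure dominated by $\bar\mu+\mu$. Coupling its $j$-th term with $\delta_{X^j}$ gives
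\[
\W(\hat\mu^i,\bar\mu)^2\le\E'\,\frac1N\sum_{j\ne i}\frac{\ell_j}{LR}|X^j-Y^j|^2\le\frac1L.
\]

\textbf{Step 2.} We have $\hat\mu^i-\mu=\E'N^{-1}\sum_j\chi_j(\delta_{X^j}-\delta_{Y^j})$. By Jensen's inequality,
\[
\E(F^i)^{\alpha'}\le\E\Big\|\frac1N\sum_j\zeta_j\Big\|_*^{\alpha'},\qquad
\zeta_j=\chi_j\big(\tilde\A(X^i,X^j)-\tilde\A(X^i,Y^j)\big).
\]
We bound $\tilde\A(X^i,X^i)$ by $(\mathbf H_4)$ and $\tilde\A(X^i,Y^i)$ by \eqref{Lambda}. This gives $\E\|\zeta_i\|_*^{\alpha'}\lesssim a$, so the term $j=i$ contributes at most $CaN^{-\alpha'}$.

For $j\ne i$, exchanging $X^j$ and $Y^j$ preserves the joint law. It leaves $R$ and all the $\chi_k$ unchanged, and it changes the sign of $\zeta_j$ alone. We may thus insert independent random signs. By \eqref{type}, \eqref{Lambda}, and the independence of $X^i$ from $(\chi_j,\ell_j)_{j\ne i}$,
\[
\E\Big\|\frac1N\sum_{j\ne i}\zeta_j\Big\|_*^{\alpha'}
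\lesssim N^{-\sigma\alpha'}\,\E\Big(\frac1N\sum_{j\ne i}\chi_j\ell_j^{r/\alpha'}\Big)^{\alpha'/r}.
\]
If $r\le\alpha'$, the variable under the last expectation is at most $R$, by Jensen's inequality. If $r>\alpha'$, then $\chi_j\ell_j^{r/\alpha'}\le(LR)^{r/\alpha'-1}\ell_j$, so it is at most $L^{1-\alpha'/r}R$. Since $1-\alpha'/r=\alpha'(\sigma-1/\alpha)$ and $\E R\lesssim a$, integration in time gives the first bound in \eqref{fluct}.

With $\tilde\B$ in place of $\tilde\A$, the same symmetry makes the $\zeta_j$ orthogonal in $L^2(\Omega;L_2(U;\HH))$. Their second moments are bounded by $(\mathbf H_4)$ and \eqref{moments}. This gives the second bound.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}
Let $\theta=\theta_0(\alpha,\sigma)$ in case (i) and $\theta=\theta_1(\alpha,\sigma)$ in case (ii). We apply Lemma \ref{resample} with $L=N^\theta\le N$. By \eqref{theta},
\begin{equation}\label{balance}
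N^{-\sigma}L^{(\sigma-1/\alpha)_+}=L^{-1}\ \text{ in case (i)},\qquad
N^{-\sigma}L^{(\sigma-1/\alpha)_+}=L^{-1/\alpha'}\ \text{ in case (ii)}.
\end{equation}

\noindent\textbf{Step 1.} Assume first that $\delta_1>0$. Put $b^i_t=\B(t,X^i_t,\mu_t)-\B(t,X^{i,N}_t,\mu^N_t)$ and, with $C$ large,
\[
g^i_t=C\big(\Gamma(X^i_t,\bar\mu_t+\mu_t)+\Gamma(X^{i,N}_t,\mu^N_t)\big),\qquad
g_t=\avg g^i_t,\qquad D_t=\avg|e^i_t|^2.
\]
For $t<\tau$, the three measures have bounded $\beta$-th moments in $\HH$. Hence
\begin{equation}\label{weight}
g_t\lesssim1+(\mu_t+\bar\mu_t+\mu^N_t)(w^\beta\|\cdot\|^\alpha)\quad(t<\tau),
\qquad \int_0^\tau g_t\,dt\le C\quad\text{a.s.}
\end{equation}
In It\^o's formula for $|e^i|^2$, add and subtract the coefficients at $(X^i_t,\hat\mu^i_t)$. By $(\mathbf H_4)$ and Young's inequality,
\[
(1+\tfrac{\delta_1}2)\|b^i_t\|_\HS^2
\le(1+\delta_1)\|\B(t,X^i_t,\hat\mu^i_t)-\B(t,X^{i,N}_t,\mu^N_t)\|_\HS^2+C(\tilde F^i_t)^2.
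\]
By \eqref{close}, $\W(\hat\mu^i_t,\mu^N_t)^2\le2L^{-1}+2D_t$. The coefficient of $|e^i|^2$ in $(\mathbf H_5)$ is bounded by every $g^j_t$, hence by $g_t$. We obtain
\begin{equation}\label{error}
\begin{aligned}
d|e^i|^2&+\big(\tfrac{\delta_1}2\|b^i\|_\HS^2+\delta_0\|e^i\|^\alpha\big)dt\\
&\le\big(g|e^i|^2+2g^i(D+L^{-1})+CF^i\|e^i\|+C(\tilde F^i)^2\big)dt+2\langle e^i,b^i\,dW^i\rangle.
\end{aligned}
\end{equation}
The stochastic integral is a martingale, by BDG, \eqref{moments} and the bound on $\E\sup_tw(Z_t)^2$.

\medskip\noindent\textbf{Step 2.} Define
\[
\mathcal V=\avg\E\int_0^\tau\|e^i\|^\alpha dt,\qquad
\mathcal I=\avg\E\int_0^\tau F^i\|e^i\|\,dt.
\]
Average \eqref{error} over $i$ and use the integrating factor $\exp(-4\int_0^tg_s\,ds)$. By \eqref{weight} this factor is bounded below on $[0,\tau]$. Therefore
\begin{equation}\label{stopped}
\sup_{t\le T}\E D_{t\wedge\tau}+\E\int_0^\tau gD\,dt
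+\delta_1\avg\E\int_0^\tau\|b^i\|_\HS^2dt+\delta_0\mathcal V
\lesssim L^{-1}+\mathcal I.
\end{equation}
H\"older's inequality and \eqref{fluct} give $\mathcal I\lesssim N^{-\sigma}L^{(\sigma-1/\alpha)_+}\mathcal V^{1/\alpha}$, and \eqref{moments} gives $\mathcal V\le C$. In case (i), \eqref{balance} now shows that $\mathcal I\lesssim L^{-1}$. In case (ii) we get $\mathcal V\lesssim L^{-1}+L^{-1/\alpha'}\mathcal V^{1/\alpha}$. Thus $\mathcal V\lesssim L^{-1}$, and again $\mathcal I\lesssim L^{-1}$. In both cases the right side of \eqref{stopped} is $O(L^{-1})$.

\medskip\noindent\textbf{Step 3.} Take the supremum over $[0,\tau]$ in the integrated form of \eqref{error}, for each $i$. By BDG,
\[
\E\sup_{t\le\tau}\Big|2\int_0^t\langle e^i,b^i\,dW^i\rangle\Big|
\le\frac12\E\sup_{t\le\tau}|e^i_t|^2+C\E\int_0^\tau\|b^i\|_\HS^2dt.
\]
After absorbing the first term and averaging over $i$, all remaining terms are $O(L^{-1})$ by Step 2. Hence $N^{-1}\sum_i\E\sup_{t\le\tau}|e^i_t|^2\lesssim L^{-1}$. Adding \eqref{bad} and using exchangeability proves (i) and (ii) for $\delta_1>0$.

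If $\delta_1=0$, we use instead
\[
\|b^i_t\|_\HS^2\le\|\B(t,X^i_t,\hat\mu^i_t)-\B(t,X^{i,N}_t,\mu^N_t)\|_\HS^2+C\|b^i_t\|_\HS\tilde F^i_t.
\]
By \eqref{moments} and \eqref{fluct}, this adds $CN^{-1/2}$ to the right side of \eqref{stopped}. Since $\theta_0\le1/2$, the last assertion of (i) follows from \eqref{stopped} and \eqref{bad}. \qed

\section{Proof of optimality}\label{prooflower}
We prove Theorem \ref{lower}. The system has infinitely many scales, and scale $n$ is designed for one sample size $N_n$. Each scale has two kinds of particles. \emph{Sources} follow prescribed paths, and successive groups of them pass through a short period of large $\V$-norm. During that period the drift detects which members of the group occur more than once in the sample. This changes the velocity of a \emph{probe}, and the changes accumulate.

In this section, constants do not depend on $n$ or $t$.

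\subsection{Geometric tools}
We use three standard facts.

\smallskip
(a) \emph{A smooth norm.} Let $(d_m)$ be dense in the unit ball of $\V$. Replace the dual norm by
\[
\Big(\|f\|_*^{\alpha'}+\Big(\sum_m2^{-m}f(d_m)^2\Big)^{\alpha'/2}\Big)^{1/\alpha'}.
\]
This norm is equivalent and strictly convex, so the corresponding norm of $\V$ is G\^ateaux differentiable away from $0$. Renorming does not affect the assertion of the theorem. The derivative $J$ of $\|\cdot\|^\alpha/\alpha$ is monotone and demicontinuous (norm-to-weak continuous). It satisfies $\|Ju\|_*=\|u\|^{\alpha-1}$ and $\langle Ju,u\rangle=\|u\|^\alpha$.

In case (D), the $\alpha'$-uniform smoothness of the dual is equivalent to the inequality $\|f+g\|_*^{\alpha'}+\|f-g\|_*^{\alpha'}\le2\|f\|_*^{\alpha'}+C\|g\|_*^{\alpha'}$; see \cite{Pi}. Hilbert norms satisfy it too, since $\alpha'\le2$. The new norm of $\V$ is therefore still $\alpha$-uniformly convex, and by \cite{Xu},
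\begin{equation}\label{Jstrong}
\langle Ju-Jv,u-v\rangle\ge c\|u-v\|^\alpha\qquad\text{in case (D)}.
\end{equation}

(b) \emph{A pivot space.} By \cite{OP}, $\V$ has a biorthogonal system $(v_m,f_m)$ with $\|v_m\|=1$ and $\|f_m\|_*\le C_0$, such that the $v_m$ span a dense subspace and the $f_m$ separate points. Given weights $\lambda_m>0$ with $\sum\lambda_m^{-2}<\infty$, let $\HH$ be the completion of $\V$ for $|u|^2=\sum\lambda_m^{-2}f_m(u)^2$. The embedding is compact and dense. The vectors $\mathbf e_m=\lambda_mv_m$ form an orthonormal basis of $\HH$, and $\mathbf e_m=f_m/\lambda_m$ as an element of $\V^*$. For sums with at most two terms we thus have
\begin{equation}\label{twoterms}
\Big\|\sum c_m\mathbf e_m\Big\|\asymp\max_m|c_m|\lambda_m,\qquad
\Big\|\sum c_m\mathbf e_m\Big\|_*\lesssim\max_m|c_m|/\lambda_m.
\end{equation}

(c) \emph{Vectors realizing the type.} Put $r_*=1/(1-\sigma)$, the supremal type of $\V^*$. The Maurey--Pisier theorem \cite{MP} states that $\V^*$ contains almost isometric copies of $\ell^{r_*}_K$ for every $K$. By H\"older's inequality, for every $K$ there are $\varphi_1,\dots,\varphi_K$ in the unit ball of $\V^*$ with
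\begin{equation}\label{MP}
\Big\|\sum_kc_k\varphi_k\Big\|_*\ge\frac12K^{-\sigma}\sum_k|c_k|\qquad(c_k\in\mathbb R).
\end{equation}

The following lemma lets a monotone operator follow prescribed paths.

\begin{lemma}\label{interp}
Let $c_1,C_1>0$, and let $\eta>0$ be small enough in terms of $\alpha,c_1,C_1$. Suppose that finitely many vectors $u_k\in\V\setminus\{0\}$ and $g_k\in\V^*$, $k\ge1$, satisfy
\begin{gather*}
\|g_k\|_*\le C_1\|u_k\|^{\alpha-1},\qquad \langle g_k,u_k\rangle\ge c_1\|u_k\|^\alpha,\\
|\langle g_l,u_k\rangle|\le C_1\eta\|u_l\|^{\alpha-1}\|u_k\|\quad(l\ne k).
\end{gather*}
Then there is a demicontinuous map $S:\V\to\V^*$, depending measurably on these data, such that $\langle Su-Sv,u-v\rangle\ge0$ and
\[
\|Su\|_*\le C\|u\|^{\alpha-1},\qquad \langle Su,u\rangle\ge\eta\|u\|^\alpha,\qquad
Su=g_k\ \text{ if }\|u-u_k\|\le\eta\|u_k\|.
\]
The constant $C$ depends only on $\alpha,c_1,C_1$.
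\end{lemma}

\begin{proof}
Let the $U_k$ be independent and uniform on $[c_1/4,c_1/2]$. Put
\[
\Phi_0(u)=\eta\|u\|^\alpha,\qquad \Phi_k(u)=\langle g_k,u\rangle-U_k\|u_k\|^\alpha\quad(k\ge1).
\]
For fixed $u$, the largest of these numbers is a.s.\ attained at a single index. The probability $\pi_k(u)$ that this index is $k$ is therefore continuous in $u$. Define
\[
Su=\pi_0(u)\alpha\eta Ju+\sum_{k\ge1}\pi_k(u)g_k.
\]
This map is demicontinuous and measurable in the data. It is an expectation of subgradients of the convex function $\max_{k\ge0}\Phi_k$, so it is monotone.

If $k\ge1$ and $\pi_k(u)>0$, then $\langle g_k,u\rangle\ge\eta\|u\|^\alpha+\frac{c_1}4\|u_k\|^\alpha$. This gives coercivity. It also gives $\|u_k\|\le4C_1\|u\|/c_1$, hence the growth bound.

Finally let $\|u-u_k\|\le\eta\|u_k\|$. Then $\Phi_k(u)\ge(c_1/2-C_1\eta)\|u_k\|^\alpha$ and $\Phi_0(u)\le2^\alpha\eta\|u_k\|^\alpha$. For $l\ne0,k$ and $8C_1\eta\le c_1$,
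\[
\Phi_l(u)\le2C_1\eta\|u_l\|^{\alpha-1}\|u_k\|-\tfrac{c_1}4\|u_l\|^\alpha\le2C_1\eta\|u_k\|^\alpha.
\]
For small $\eta$ it follows that $\pi_k(u)=1$.
\end{proof}

\subsection{Construction of the system}
\noindent\textbf{Parameters.} Fix $\kappa\in(0,1/4)$, with $4\kappa<\varepsilon$ if $\sigma>1/\alpha$. Let $b=1$ in case (M) and $b=\alpha'$ in case (D). We choose integers $M_n\ge1$ recursively. Set
\[
P_n=2^{n+1},\qquad \zeta_n=\frac1{64P_n^2}\prod_{m<n}\frac1{2L_m},\qquad
(L_n,K_n)=\begin{cases}(1,M_n),&\sigma\le1/\alpha,\\
(\lceil M_n^\theta\rceil,\lceil M_n^{1-\theta}\rceil),&\sigma>1/\alpha,\end{cases}
\]
and $N_n=P_nL_nK_n$. The number $\zeta_n$ is fixed before $M_n$. We can therefore take $M_n$ so large that
\begin{equation}\label{choice}
P_n^{-1}\zeta_n^2L_n^{-4\kappa}\ge n\,\varepsilon_{N_n}.
\end{equation}
Define
\[
E_n=\zeta_n^2L_n^{-4\kappa}\min\big\{L_n^{-1},(L_n^{-1/\alpha}K_n^{-\sigma})^b\big\},\qquad
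Q_n=\begin{cases}\zeta_n&\text{in case (M)},\\E_n&\text{in case (D)}.\end{cases}
\]
The probe will have energy of order $Q_n$ and squared error of order $E_n\le Q_n$. By \eqref{theta}, $b(\sigma-\theta(\sigma-1/\alpha)_+)=\theta$. Hence
\begin{equation}\label{Elower}
E_n\ge c\,\zeta_n^2L_n^{-4\kappa}N_n^{-\theta}.
\end{equation}
Omitting the index $n$, and using $\alpha'\le2$ in case (D), the definitions also give
\begin{equation}\label{constraints}
\begin{gathered}
EQ^{-1/\alpha}PL\le L^{(1-2\kappa)/\alpha'}K^{-\sigma},\qquad EP^2L^{1+4\kappa}\le1,\\
EPL^{1+2\kappa}\le Q\quad\text{in case (M)}.
\end{gathered}
\end{equation}

Next we choose times $\tau_1\le T/2$ and $\tau_{n+1}\le\tau_n/2$, and put $R_n=(Q_n/\tau_n)^{1/\alpha}$. We index the basis in (b) as follows. Scale $n$ has two probe vectors $\mathbf e'_n$ and $\mathbf e''_n$, with weights $R_n/\sqrt{Q_n}$ and $R_n/\sqrt{E_n}$. For each $l\le L_n$ and $k\le K_n$ it has source vectors $\mathbf e_{n,l,k,j}$, $j\ge0$, with weights
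\[
\lambda_{n,j}=\tau_n^{-1/\alpha}\,2^{j(\kappa+(1-2\kappa)/\alpha)}.
\]
The sum of $\lambda^{-2}$ over scale $n$ is a finite multiple of $\tau_n^{2/\alpha}$. Take $\tau_n$ so small that this sum is at most $2^{-n}$. This defines $\HH$.

The intervals $I_n=(\tau_n/2,\tau_n]$ are disjoint. Divide $I_n$ into $L_n$ consecutive intervals $I_{n,l}$ of equal length.

\medskip\noindent\textbf{Paths.} Fix $(n,l,k)$ and abbreviate $\mathbf e_j=\mathbf e_{n,l,k,j}$. Put $\gamma(0)=0$. For $2^{-j}\le s\le2^{1-j}$ put
\[
\gamma(s)=s^\kappa(\mathbf e_j\cos\vartheta+\mathbf e_{j+1}\sin\vartheta),\qquad
\vartheta=\frac\pi2\log_2\frac{2^{1-j}}s.
\]
This curve is continuous in $\HH$ on $[0,2]$ and locally Lipschitz on $(0,2]$. The source path is
\[
x_{n,l,k}(t)=\gamma(s),\qquad s=\Big(\frac12+\frac{l+1}{2L_n}-\frac t{\tau_n}\Big)_+.
\]
Write $x=x_{n,l,k}(t)$. While $s>0$, \eqref{twoterms} gives
\begin{equation}\label{source}
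\begin{gathered}
|x|=s^\kappa,\qquad \|x\|^\alpha\asymp\frac{s^{2\kappa-1}}{\tau_n},\qquad
\|x\|_*\lesssim\frac{|x|^2}{\|x\|},\\
\|\dot x\|_*\lesssim\frac{s^{2\kappa-1}}{\tau_n\|x\|},\qquad
-\langle\dot x,x\rangle=\frac{\kappa s^{2\kappa-1}}{\tau_n}.
\end{gathered}
\end{equation}
On $I_{n,l}$ we have $1/(2L_n)\le s\le1/L_n$.

The reference path of the probe is
\[
y_n(t)=(2-t/\tau_n)\sqrt{Q_n}\,\mathbf e'_n+2\sqrt{E_n}\,\mathbf e''_n,\qquad0\le t\le\tau_n.
\]
It satisfies $|y_n|^2\le8Q_n$, $\|y_n\|\asymp R_n$, $\|\dot y_n\|_*\lesssim R_n^{\alpha-1}$ and $-\langle\dot y_n,y_n\rangle\ge R_n^\alpha$.

Call a source path \emph{active} while $s>0$, and call $y_n$ active while $t\le\tau_n$. At each $t>0$ finitely many paths $u_k$ are active. Different paths use different basis vectors. So for a.e.\ $t$,
\begin{equation}\label{admissible}
\|\dot u_k\|_*\lesssim\|u_k\|^{\alpha-1},\qquad
-\langle\dot u_k,u_k\rangle\ge c\|u_k\|^\alpha,\qquad
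\langle\dot u_l,u_k\rangle=0\quad(l\ne k).
\end{equation}

\noindent\textbf{The drift.} Let $(v''_n,f''_n)$ be the biorthogonal pair belonging to $\mathbf e''_n$. For $t\in I_n$ put
\[
z_n(u)=f''_n(u)/R_n,\qquad \Pi_tu=u-f''_n(u)v''_n.
\]
For other $t$ let $\Pi_t$ be the identity. Set $J_t=\Pi_t^*J\Pi_t$. This map is monotone, and $\|J_tu\|_*\lesssim\|u\|^{\alpha-1}$. By \eqref{admissible}, Lemma \ref{interp} applies to the active paths with $g_k=-\dot u_k-\eta J_tu_k$, for a fixed small $\eta>0$. Denote the resulting operator by $S_t$.

For $t\in I_{n,l}$, the points $x_k=x_{n,l,k}(t)$, $k\le K_n$, are orthogonal. They have a common $\HH$-norm $\varrho\ge(2L_n)^{-\kappa}$. Define
\[
h_k(y)=\Big(1-\frac{2|y-x_k|}{\varrho}\Big)_+,\qquad
G_t(\mu)=\frac1{K_n}\sum_{k=1}^{K_n}\phi\big(N_n\mu(h_k^2)\big),\qquad
\phi(a)=(a-1)_+\wedge1.
\]
At most one $h_k$ is nonzero at any point. If $h_k(y)>0$, then $\langle x_k,y\rangle>\varrho^2/2$. By \eqref{source},
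\begin{equation}\label{support}
h_k(y)>0\quad\Longrightarrow\quad |y|>\varrho/2\ \text{ and }\ \|y\|^\alpha\ge c\,\tau_n^{-1}L_n^{1-2\kappa}.
\end{equation}
With $\psi(z)=\operatorname{sign}(z)|z|^{\alpha-1}$, we take $\B=0$ and
\begin{equation}\label{drift}
\A(t,u,\mu)=-S_tu-\eta J_tu
-\eta'\sum_n\one_{I_n}(t)\frac{E_n}{\tau_nR_n}\Big[\psi(z_n(u))+G_t(\mu)\,\phi(2z_n(u))\Big]f''_n.
\end{equation}
The small constant $\eta'>0$ is fixed in Subsection \ref{finish}. At $t=0$, and at the countably many times where some path is not differentiable, we put $\A=-J$.

Finally, $\xi^1$ takes each value $x_{n,l,k}(0)$ with probability $1/N_n$, and the value $y_n(0)$ with probability $1/P_n$. The total mass is $\sum_n2/P_n=1$, and $|\xi^1|\le2$.

\subsection{Verification of the assumptions}
Since $E_n/(\tau_nR_n)\le R_n^{\alpha-1}$, and $\phi(2z)$ vanishes for $z\le1/2$, we have
\begin{equation}\label{basic}
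\|\A(t,u,\mu)\|_*\lesssim\|u\|^{\alpha-1},\qquad
\langle\A(t,u,\mu),u\rangle\le-\eta\|u\|^\alpha.
\end{equation}
The drift is demicontinuous in $u$, so $(\mathbf H_1)$--$(\mathbf H_3)$ hold. Outside $\bigcup_nI_n$ it does not depend on $\mu$. There $(\mathbf H_4)$ is trivial, and $(\mathbf H_5)$ follows from monotonicity and \eqref{Jstrong}. Fix now $t\in I_{n,l}$, omit the index $n$, and write $\Delta=|G_t(\mu)-G_t(\nu)|\le1$.

\medskip\noindent\textbf{Step 1: condition $(\mathbf H_4)$.} With the vectors of \eqref{MP}, put
\[
\tilde\A(t,u,y)=(\tau^{-1}L^{1-2\kappa})^{1/\alpha'}\sum_kh_k(y)^2\varphi_k.
\]
By \eqref{support}, $\|\tilde\A(t,u,y)\|_*^{\alpha'}\lesssim\|y\|^\alpha$. Since $\phi$ is $1$-Lipschitz and $N/K=PL$,
\[
\|\A(t,u,\mu)-\A(t,u,\nu)\|_*\lesssim\frac{E\Delta}{\tau R}
\le\tau^{-1/\alpha'}EQ^{-1/\alpha}PL\sum_k|(\mu-\nu)(h_k^2)|.
\]
By \eqref{constraints} and \eqref{MP}, the right side is at most $2\|\int\tilde\A(t,u,y)(\mu-\nu)(dy)\|_*$.

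\medskip\noindent\textbf{Step 2: a Wasserstein bound.} We claim that
\begin{equation}\label{GW}
\Delta^2\lesssim PL^{1+2\kappa}\min\big\{1,\ PL^{2\kappa}\tau\,(\mu+\nu)(\|\cdot\|^\alpha)\big\}\,\W(\mu,\nu)^2.
\end{equation}
Put $m_k=(N\mu(h_k^2))^{1/2}$ and $\bar m_k=(N\nu(h_k^2))^{1/2}$. We have $\sum_k|h_k(y)-h_k(\bar y)|^2\le8\varrho^{-2}|y-\bar y|^2$. The triangle inequality in $L^2$ of a coupling therefore gives
\[
\frac1K\sum_k(m_k-\bar m_k)^2\lesssim PL^{1+2\kappa}\W(\mu,\nu)^2.
\]
By \eqref{support}, $K^{-1}\sum_km_k^2\lesssim PL^{2\kappa}\tau\mu(\|\cdot\|^\alpha)$, and likewise for $\nu$. Finally,
\[
|\phi(m_k^2)-\phi(\bar m_k^2)|\le\min\{3,m_k+\bar m_k\}\,|m_k-\bar m_k|.
\]
The Cauchy--Schwarz inequality proves \eqref{GW}. In particular $\A$ is jointly demicontinuous in $(u,\mu)$.

\medskip\noindent\textbf{Step 3: condition $(\mathbf H_5)$.} Write $z=z_n(u)$, $\bar z=z_n(v)$, $h=|z-\bar z|$ and $\Psi=(\psi(z)-\psi(\bar z))(z-\bar z)$. For $z\ge1/2$ we have the standard bound $\Psi\ge c(z+h)^{\alpha-2}h^2$. It implies
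\begin{equation}\label{scalar}
\Delta h\le\tfrac12\Psi+C\Delta^2z^{(2-\alpha)_+}\qquad(z\ge1/2).
\end{equation}
Indeed, if $\alpha\ge2$ then $\Psi\ge ch^2$. If $\alpha<2$, then $\Psi\ge cz^{\alpha-2}h^2$ for $h\le z$ and $\Psi\ge ch^\alpha$ for $h>z$. Young's inequality applies in each case; in the last one we also use $\Delta^{\alpha'}\le\Delta^2$.

The maps $S_t$ and $\phi$ are monotone, and $G_t\geq0$. So \eqref{drift} and \eqref{scalar} give
\begin{equation}\label{mono}
\begin{aligned}
&\langle\A(t,u,\mu)-\A(t,v,\nu),u-v\rangle\\
&\qquad\le-\eta\langle J_tu-J_tv,u-v\rangle-\frac{\eta'E}{2\tau}\Psi
+\frac{CE}{\tau}\Delta^2z^{(2-\alpha)_+}\one_{\{z\ge1/2\}}.
\end{aligned}
\end{equation}

In case (M), use $z^{(2-\alpha)_+}\lesssim z^\alpha\lesssim\tau\|u\|^\alpha/Q$ for $z\ge1/2$. By \eqref{GW} and \eqref{constraints}, the right side of \eqref{mono} is at most
\[
C\|u\|^\alpha\W(\mu,\nu)^2.
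\]

In case (D), $\alpha\ge2$ and $E/\tau=R^\alpha$. Hence $E\Psi/\tau\ge c|f''_n(u-v)|^\alpha$. Also $\langle J_tu-J_tv,u-v\rangle\ge c\|\Pi_t(u-v)\|^\alpha$, by \eqref{Jstrong}. By \eqref{GW} and \eqref{constraints}, the right side of \eqref{mono} is at most
\[
-c\|u-v\|^\alpha+C(\mu+\nu)(\|\cdot\|^\alpha)\W(\mu,\nu)^2.
\]
As $\B=0$, this proves $(\mathbf H_5)$ in both cases, with any $\delta_1$. The two bounds also give $(\mathbf A_5')$ and $(\mathbf A_5'')$ of \cite{HLY}, respectively.

\subsection{Proof of Theorem \ref{lower}}\label{finish}
\noindent\textbf{Step 1: trajectories.} Replace $G_t(\mu)$ in \eqref{drift} by a given measurable function $G:[0,T]\to[0,1]$. The resulting deterministic equation is monotone and satisfies \eqref{basic}. By \cite[Theorem 4.2.4]{LR} it has a unique solution $u^G(t;\xi)$ for each initial value $\xi$. Its $\HH$-norm is nonincreasing.

Every $z_n$ vanishes on every source path. By the choice of $S_t$, and since $\A(t,0,\cdot)=0$, source paths are solutions for every $G$. They belong to $L^\alpha(0,T;\V)$ by \eqref{source}. In the same way $u^G(t;y_n(0))=y_n(t)$ for $t\le\tau_n/2$. We claim that on $I_n$,
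\begin{equation}\label{probe}
\begin{gathered}
u^G(t;y_n(0))=y_n(t)+(z^G(t)-2)\sqrt{E_n}\,\mathbf e''_n,\\
\dot z^G=-\frac{\eta'}{\tau_n}\big(\psi(z^G)+G\big),\qquad z^G(\tau_n/2)=2.
\end{gathered}
\end{equation}
Fix $\eta'$ so small, independently of $n$ and $G$, that $1\le z^G\le2$ and $|z^G-2|R_n\le\eta\|y_n\|$ on $I_n$. Along the proposed path we then have $z_n=z^G$ and $\phi(2z_n)=1$. Both $S_t$ and $J_t$ take the same values there as at $y_n(t)$, so the first two terms of \eqref{drift} sum to $\dot y_n$. Since $f''_n=R_nE_n^{-1/2}\mathbf e''_n$ in $\V^*$, the last term equals $\dot z^G\sqrt{E_n}\,\mathbf e''_n$. This proves \eqref{probe}.

\medskip\noindent\textbf{Step 2: the two systems.} For $t\in I_{n,l}$, every $G$, and every possible initial value $\xi$,
\begin{equation}\label{labels}
h_k(u^G(t;\xi))=\one_{\{\xi=x_{n,l,k}(0)\}}.
\end{equation}
Indeed, all other sources, and all probes of scale $m\le n$, are orthogonal to $x_k$ at time $t$. A probe of scale $m>n$ has squared $\HH$-norm at most $8\zeta_m<\varrho^2/4$, so \eqref{support} excludes it.

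By \eqref{labels}, the law $\mu_t$ of $u^0(t;\xi^1)$ satisfies $N_n\mu_t(h_k^2)=1$. Hence $G_t(\mu_t)=0$, and $X^i_t=u^0(t;\xi^i)$ solves \eqref{nIPS}. It has the required moments by \eqref{basic}. Likewise $X^{i,N}_t=u^{G^N}(t;\xi^i)$ solves \eqref{IPS}, where
\[
G^N(t)=\frac1{K_n}\sum_{k=1}^{K_n}\phi\Big(\frac{N_n}N\#\{j\le N:\xi^j=x_{n,l,k}(0)\}\Big),\qquad t\in I_{n,l}.
\]

\noindent\textbf{Step 3: the error.} Take $N=N_n\ge4$. Condition on the event $\Omega_n=\{\xi^1=y_n(0)\}$, which has probability $1/P_n$. Each count above is then binomial with parameters $N-1$ and $1/N$. It equals $2$ with probability
\[
\binom{N-1}2N^{-2}(1-1/N)^{N-3}\ge\frac3{16e}.
\]
Thus $\E[G^N(t)\mid\Omega_n]\ge c$ on $I_n$. Since $\psi$ is Lipschitz on $[1,2]$, variation of constants in \eqref{probe} gives
\[
z^0(\tau_n)-z^{G^N}(\tau_n)\ge\frac c{\tau_n}\int_{I_n}G^N(t)\,dt.
\]
By Jensen's inequality, \eqref{Elower} and \eqref{choice},
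\[
\E|X^{1,N_n}_{\tau_n}-X^1_{\tau_n}|^2\ge cP_n^{-1}E_n\ge c\,n\,\varepsilon_{N_n}N_n^{-\theta}.
\]
Letting $n\to\infty$ completes the proof. \qed

\section{Appendix: Proof of Proposition \ref{autotype}}
Fix a time at which the assumptions hold, and let $\mu_*$ be the Dirac mass at $0$. For large $C$, the operator
\[
\mathcal Tu=2\A(t,0,\mu_*)-2\A(t,u,\mu_*)+Cu
\]
satisfies $\mathcal T0=0$ and $\langle\mathcal Tu-\mathcal Tv,u-v\rangle\ge\delta_0\|u-v\|^\alpha$. It is hemicontinuous and bounded on bounded sets. By the Browder--Minty theorem it is a bijection from $\V$ onto $\V^*$. The monotonicity inequality gives
\begin{equation}\label{inverse}
\|\mathcal T^{-1}f-\mathcal T^{-1}g\|\le C\|f-g\|_*^{1/(\alpha-1)}.
\end{equation}
Let $u=\mathcal T^{-1}f$. For $\|v\|\le1$, monotonicity gives
\[
\langle f,v\rangle\le\langle f,u\rangle+\langle\mathcal Tv,v-u\rangle\le\langle f,u\rangle+C(1+\|u\|).
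\]
Since $\delta_0\|u\|^\alpha\le\langle f,u\rangle$, it follows that $\|f\|_*\le C(1+\langle f,\mathcal T^{-1}f\rangle)$.

Apply this to $\Sigma=\sum_j\epsilon_jf_j$. The sign $\epsilon_j$ is independent of $\Sigma-\epsilon_jf_j$. Hence, by \eqref{inverse},
\[
\E\langle\Sigma,\mathcal T^{-1}\Sigma\rangle
=\sum_j\E\,\epsilon_j\big\langle f_j,\mathcal T^{-1}\Sigma-\mathcal T^{-1}(\Sigma-\epsilon_jf_j)\big\rangle
\le C\sum_j\|f_j\|_*^{\alpha'}.
\]
Thus $\E\|\Sigma\|_*\le C$ whenever $\sum_j\|f_j\|_*^{\alpha'}=1$. By homogeneity, \eqref{type} holds with $s=1$ and $r=\alpha'$. Taking $n$ equal nonzero vectors gives $n^{1/2}\lesssim n^{1/\alpha'}$ for all $n$, so $\alpha\ge2$. \qed

\end{document}
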